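\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Int}{int}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A boundary formula for topological measures on closed orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

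\begin{document}

\maketitle

\begin{abstract}
We show that on a closed orientable surface of genus \(g\neq2\), the value of any topological measure on a subsurface is its area plus a sum of contributions of its boundary curves, and we determine which functions of curves occur. No invariance is assumed. The formula fails in genus two, where we give a different classification. For \(g\geq3\) this identifies the isotopy-invariant topological measures, modulo first cohomology, with the odd functions on isotopy classes of oriented curves which satisfy one inequality for each pair of pants. As an application, the set of isotopy-invariant topological measures has non-simple extreme points if and only if \(g\geq3\).
\end{abstract}

\section{Introduction and results}

In this paper we classify the topological measures on a closed orientable surface of arbitrary genus. Our starting point is a theorem of Zapolsky \cite{Z}: in genus at least two, isotopy-invariant topological measures correspond to additive functions on isotopy classes of subsurfaces. We strengthen it in two ways. We remove the invariance hypothesis, and we solve the infinite system of linear equations which expresses additivity.

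Such equations are the main difficulty in constructing topological measures. Aarnes's theorem on solid-set functions \cite{Aa3} (see also \cite{Bu}) imposes one for every irreducible partition of the space. On the sphere they are trivial, and for spaces of Aarnes genus one, such as the torus, they were handled by Grubb \cite{G1}. Further examples are due to Knudsen \cite{K} and Grubb \cite{G2}. In higher genus there are the example of Py and Rosenberg \cite{Py,R} and the examples built in \cite{Z} from probability measures. To our knowledge the general solution was not known in any genus \(g\geq2\), even in the isotopy-invariant case.

The solution is given by functions of a single curve. Let \(\Sigma\) be a closed connected oriented surface of genus \(g\), with an auxiliary Riemannian metric. A \emph{submanifold} is a compact smooth subsurface with boundary, possibly empty or disconnected. A \emph{curve} is a smoothly embedded circle, possibly contractible. For an oriented curve \(\gamma\), let \(\ol\gamma\) be its reverse, and let \(\gamma_t\) be its push-off to the right by a small distance \(t\). The boundary of a submanifold \(W\) is oriented so that \(W\) lies on its left. If \(f\) is a function on oriented curves, \(f(\partial W)\) is the sum of its values on the components of \(\partial W\). We call \(f\) \emph{odd} if \(f(\ol\gamma)=-f(\gamma)\).

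Fix a topological measure \(\rho\) which vanishes on all curves, for instance the normalized area. A real function \(f\) on oriented curves is a \emph{\(\rho\)-potential} if
\begin{itemize}
\item[(P1)] \(\rho(W)+f(\partial W)\geq0\) whenever \(W\) is a disk, an annulus or a pair of pants;
\item[(P2)] \(f(\gamma)+f(\ol{\gamma_t})\to0\) as \(t\downarrow0\), for every \(\gamma\).
\end{itemize}

\begin{thm}\label{main}
For every \(\rho\)-potential \(f\) there is a unique topological measure \(\tau\) such that
\begin{equation}\label{formula}
\tau(W)=\rho(W)+f(\partial W)\qquad\text{for all submanifolds }W.
\end{equation}
If \(g\geq2\), two potentials give the same \(\tau\) exactly when they differ by a class in \(H^1(\Sigma;\R)\). Moreover:
\begin{enumerate}
\item if \(g\neq2\), every topological measure on \(\Sigma\) is of this form;
\item if \(g=2\), then for every \(\rho\) some isotopy-invariant topological measure is not of this form.
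\end{enumerate}
\end{thm}

For \(g\leq1\), part (i) is close to the results of Aarnes and Grubb; the new cases are \(g\geq3\). The exception in genus two resembles the exception in dimension two in Gleason's theorem \cite{Gl}.

Now let \(g\geq2\). Let \(\cF\) be the set of additive functions of \cite{Z}, and let \(\tau_\nu\) be the isotopy-invariant topological measure corresponding to \(\nu\in\cF\); see Subsection \ref{additive}. Fix \(2g\) oriented curves whose classes form a basis of \(H_1(\Sigma;\R)\). Let \(\cP\) be the set of odd functions \(f\) on isotopy classes of oriented non-contractible curves which vanish on these \(2g\) curves and satisfy
\[f(\partial P)\geq-1\]
for every pair of pants \(P\) with non-contractible boundary curves. Give \(\cP\) the topology of pointwise convergence.

\begin{thm}\label{invariant}
If \(g\geq3\), the formula
\[\nu_f([V])=\frac{-\chi(V)+f(\partial V)}{2g-2}\]
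defines an affine homeomorphism from \(\cP\) onto \(\cF\), and hence onto the set of isotopy-invariant topological measures. If \(g=2\), then \(\cF\) is affinely homeomorphic to the cube \([0,1]^{\mathbb N}\), whose vertices are the simple additive functions.
\end{thm}

The Py--Rosenberg topological measure corresponds to \(f=0\). The next result, combined with the description of \(\cF\) as a cube, completes the classification in genus two.

\begin{thm}\label{pairs}
Let \(g\geq2\) and fix a hyperbolic metric. Every topological measure has a unique expression \(\tau(W)=\tau_\nu(W)+f(\partial W)\), where \(\nu\in\cF\) and \(f\) is a \(\tau_\nu\)-potential with \(f(\gamma)=f(\ol\gamma)\) for all simple closed geodesics \(\gamma\). Every such pair \((\nu,f)\) occurs.
\end{thm}

Topological measures invariant under Hamiltonian diffeomorphisms, which are the ones relevant to symplectic topology, are classified as well.

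\begin{coroll}\label{ham}
Let \(g\neq2\), and let \(\rho\) be given by an area form \(\omega\) of total area one. A topological measure is invariant under \(\mathrm{Ham}(\Sigma,\omega)\) if and only if its potentials are.
\end{coroll}

Potentials are easy to write down, and they give examples of a new kind. Following Aarnes \cite{Aa2}, call a topological measure \emph{representable} if it lies in the closed convex hull of the simple ones.

\begin{thm}\label{pentagon}
If \(g\geq3\), there is an isotopy-invariant topological measure which is not representable. In particular \(\cF\) has non-simple extreme points. Moreover, the additive functions constructed in \cite{Z} from probability measures, for all choices of the auxiliary data, do not have dense convex hull in \(\cF\).
\end{thm}

We do not determine all the extreme points for \(g\geq3\). We do answer the questions about simple topological measures raised in \cite[Section 4.3]{Z}; see Proposition \ref{continuum}.

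Section \ref{prelim} collects the known results we use. Section \ref{charges} introduces charges, which are signed additive functions on submanifolds, and states the key Theorem \ref{exact}. In Section \ref{potentials} we deduce the results above. Theorem \ref{exact} is proved in Section \ref{existence}.

\section{Topological measures on surfaces}\label{prelim}

\subsection{Topological measures}

A \emph{topological measure} \cite{Aa1} is a monotone function \(\tau\), with values in \([0,1]\), on the subsets of \(\Sigma\) which are open or closed, such that:
\begin{enumerate}
\item \(\tau(\Sigma)=1\);
\item \(\tau\) is additive on finite disjoint unions which are again open or closed;
\item \(\tau(O)=\sup\{\tau(K)\,|\,K\subset O\text{ compact}\}\) for open \(O\).
\end{enumerate}
Taking complements in (iii) gives outer regularity on compact sets. We call \(\tau\) \emph{simple} if its only values are \(0\) and \(1\). A net \(\tau_i\) converges to \(\tau\) if \(\liminf\tau_i(O)\geq\tau(O)\) for all open \(O\).

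Let \(\cB\) be the set of submanifolds, and let \(W^i\) be the closure of the complement of \(W\in\cB\).

\begin{prop}[{\cite[Section 2.2]{Z}}]\label{reconstruct}
Suppose that \(\tau_0\colon\cB\to[0,1]\) is monotone and additive on disjoint unions, that \(\tau_0(\Sigma)=1\), and that
\[\tau_0(W)+\sup\{\tau_0(W')\,|\,W'\in\cB,\ W'\cap W=\varnothing\}=1\]
for all \(W\). Then \(\tau_0\) extends to a unique topological measure.
\end{prop}

\subsection{Additive functions}\label{additive}

Let \(g\geq2\). Everything in this subsection is from \cite{Z}. A submanifold is \emph{normal} if its boundary curves are non-contractible and pairwise non-isotopic. Let \(\cN\) be the set of isotopy classes of normal submanifolds. Two classes with disjoint representatives have a sum \(N+N'\), obtained by filling in the annuli between isotopic boundary curves. A function \(\nu\colon\cN\to[0,1]\) is \emph{additive} if \(\nu(N+N')=\nu(N)+\nu(N')\) and \(\nu([\Sigma])=1\). The set \(\cF\) of additive functions is convex, and compact under pointwise convergence. An example is \(\nu_0=-\chi/(2g-2)\), which vanishes only on the empty class. The equation \(N+N'=[\Sigma]\) holds exactly when \(N'=N^i\).

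There is an affine homeomorphism \(\nu\mapsto\tau_\nu\) from \(\cF\) onto the set of isotopy-invariant topological measures, given by \(\tau_\nu(W)=\nu(\Phi(W))\). Here \(\Phi(W)\in\cN\) equals \([W]\) if \(W\) is normal. In general it has a representative whose oriented boundary is obtained from \(\partial W\) by deleting the contractible curves and some pairs of oppositely oriented isotopic curves. Each \(\tau_\nu\) vanishes on disks, annuli and curves.

Given a hyperbolic metric, each \(N\in\cN\) has a unique representative \(\widetilde N\) with geodesic boundary. If \(N,N'\) are disjoint, then \(\widetilde N\) and \(\widetilde{N'}\) meet only in common boundary curves, and their union represents \(N+N'\).

\subsection{Curves and cycles}

Put \(H=H_1(\Sigma;\Q)\). Orthogonality in \(H\) refers to the intersection form \(x\cdot y\).

\begin{defin}
A \emph{multicurve} is a finite, possibly empty, union of disjoint curves. A \emph{cycle} \(c\) is a formal rational combination of oriented curves of a multicurve, with the convention \(\ol\gamma=-\gamma\). Its support is \(|c|\) and its class is \([c]\in H\). Cycles or multicurves are \emph{compatible} if the union of their supports is a multicurve.
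\end{defin}

Curves are not taken up to isotopy here. An odd function on oriented curves extends linearly to cycles.

We use the following standard facts; see \cite{FM}. The curves of a multicurve span an isotropic subspace of \(H\), and every isotropic subspace arises in this way. Their classes are independent exactly when their complement is connected. A nonseparating curve has a primitive integral class. A null-homologous cycle \(c\) is a combination of the boundaries of the closures of the components of \(\Sigma-|c|\). Finally, an isotopy of a multicurve can be cut into steps so small that the two ends of each step are disjoint from a common parallel copy. So isotopic multicurves are joined by a sequence of isotopic ones in which neighbors are disjoint.

We also need a deeper result.

\begin{thm}[Putman {\cite[Theorem 1.9]{Pu}}; see also {\cite[Theorem 2]{HM}}]\label{putman}
If \(g\geq3\), any two homologous oriented nonseparating curves are joined by a finite sequence of oriented curves in the same homology class, in which neighbors are disjoint.
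\end{thm}

\section{Charges}\label{charges}

\subsection{Charges and exactness}

\begin{defin}
A \emph{charge} is a function \(\lambda\colon\cB\to\R\) such that \(\lambda(\Sigma)=0\) and \(\lambda(W\cup W')=\lambda(W)+\lambda(W')\) whenever \(W\cap W'\) is a union, possibly empty, of common boundary curves. It is \emph{exact} if there is an odd function \(f\) with \(\lambda(W)=f(\partial W)\) for all \(W\).
\end{defin}

For a topological measure \(\tau\) put
\[\tau^*(W)=\tau(\Int W)+\tfrac12\tau(\partial W).\]
If \(W,W'\) are as in the definition and \(\sigma=W\cap W'\), then \(\Int(W\cup W')\) is the disjoint union of \(\Int W\), \(\Int W'\) and \(\sigma\), while \(\partial(W\cup W')=(\partial W\cup\partial W')-\sigma\). Hence \(\tau^*(W\cup W')=\tau^*(W)+\tau^*(W')\). Since \(\rho^*=\rho\) on \(\cB\), the function \(\tau^*-\rho\) is a charge.

\begin{thm}\label{exact}
If \(g\neq2\), every charge is exact.
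\end{thm}

The proof is in Section \ref{existence}. The rest of the present section holds in every genus.

\begin{lemma}
A charge \(\lambda\) determines a function on null-homologous cycles, also denoted by \(\lambda\), which takes the value \(\lambda(W)\) on \(\partial W\) and is linear on the null-homologous cycles supported in any one multicurve.
\end{lemma}

\begin{proof}
Let \(|c|\subset\sigma\). After adding parallel copies to \(\sigma\), the closures \(R_j\) of the components of \(\Sigma-\sigma\) are submanifolds. Write \(c=\sum u_j\partial R_j\) and put \(\lambda(c)=\sum u_j\lambda(R_j)\). The \(u_j\) are unique up to a common additive constant, which does not matter because \(\sum\lambda(R_j)=0\). By additivity the value does not change when \(\sigma\) is enlarged. The lemma follows.
\end{proof}

\subsection{Heights}

We compare homologous cycles through level sets of maps to the circle. The idea is borrowed from the proof that the complex of cycles is contractible \cite{BBM,HM}.

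Let \(x\in H\) be an integral class. Choose a smooth map \(\phi_0\colon\Sigma\to\R/\Z\) whose oriented regular level sets have class \(x\). Let \(\cX=C^\infty(\Sigma,\R)\), with the uniform norm, and put \(\phi_u=\phi_0+u\) for \(u\in\cX\). A \emph{\(u\)-level} is an oriented regular level set of \(\phi_u\). The \(u\)-levels are pairwise compatible cycles of class \(x\).

For a cycle \(c\) of class \(x\) let
\[\cU_c=\{u\in\cX\,|\,\phi_u(|c|)\text{ has Lebesgue measure}<\tfrac12\}.\]
These sets are open. They cover \(\cX\), since \(u\in\cU_d\) for any \(u\)-level \(d\). By Sard's theorem, if \(K\) is compact and \(\phi_u(K)\neq\R/\Z\), then some \(u\)-level is disjoint from \(K\).

If all the curves of a multicurve \(\sigma\) are orthogonal to \(x\), then \(\phi_0\) has degree zero on each of them. In that case
\[\cX_\sigma=\{u\in\cX\,|\,\phi_u\text{ is constant on each curve of }\sigma\}\]
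is a nonempty affine subspace. This applies to \(\sigma=|c|\), and \(\cX_{|c|}\subset\cU_c\).

\begin{lemma}\label{connect}
Let \(x\in H\) be orthogonal to all the curves of a multicurve \(\sigma\). Then there are cycles of class \(x\) compatible with \(\sigma\). Any two of them are joined by a finite sequence of such cycles in which neighbors are compatible.
\end{lemma}

\begin{proof}
By scaling we may assume that \(x\) is integral. Consider the sets \(\cU_c\cap\cX_\sigma\), where \(c\) has class \(x\) and is compatible with \(\sigma\). They cover \(\cX_\sigma\), because for \(u\in\cX_\sigma\) some \(u\)-level misses \(\sigma\). Each is nonempty, as it contains \(\cX_{\sigma\cup|c|}\). If the sets of \(c\) and \(c'\) share a point \(u\), then some \(u\)-level misses \(\sigma\cup|c|\cup|c'|\). The lemma follows from the connectedness of \(\cX_\sigma\).
\end{proof}

\begin{prop}\label{height}
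For every charge \(\lambda\) there is a real function \(F\) on cycles such that \(F(tc)=tF(c)\) for \(t\in\Q\), and
\begin{equation}\label{heighteq}
F(c')-F(c)=\lambda(c'-c)
\end{equation}
whenever \(c,c'\) are compatible and homologous.
\end{prop}

We call \(F\) a \emph{height} of \(\lambda\). Note that \(F=\lambda\) on null-homologous cycles.

\begin{proof}
Put \(F=\lambda\) on null-homologous cycles. It suffices to construct \(F\) on the cycles of one nonzero integral class \(x\) in each line of \(H\), and then to extend by homogeneity.

For \(u\in\cX\) choose a \(u\)-level \(d_0\). If \(u\in\cU_c\), put
\[G_u(c)=\lambda(c-d)+\lambda(d-d_0),\]
where \(d\) is a \(u\)-level disjoint from \(|c|\). This does not depend on \(d\). Indeed, for another choice \(d'\), each of the triples \(c,d,d'\) and \(d,d',d_0\) lies in one multicurve, where \(\lambda\) is linear.

On \(\cU_c\cap\cU_{c'}\) define \(m_{cc'}(u)=G_u(c')-G_u(c)\). Then \(m_{cc'}+m_{c'c''}=m_{cc''}\), and
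\begin{equation}\label{meq}
m_{cc'}(u)=\lambda(c'-d)+\lambda(d-c)
\end{equation}
for any \(u\)-level \(d\) disjoint from \(|c|\cup|c'|\).

The function \(m_{cc'}\) is locally constant. To see this, note that \(\phi_u(|c|\cup|c'|\cup|d|)\) is a proper compact subset of the circle. So for \(u'\) near \(u\) there is a \(u'\)-level \(d'\) disjoint from \(|c|\cup|c'|\cup|d|\). By linearity on the triples \(c,d,d'\) and \(c',d,d'\), replacing \(d\) by \(d'\) does not change \eqref{meq}.

Thus the \(m_{cc'}\) are the transition functions of a principal covering of \(\cX\) with discrete group \(\R\). Since \(\cX\) is a normed space, this covering is trivial. Hence there are locally constant functions \(F_c\colon\cU_c\to\R\) with \(F_{c'}-F_c=m_{cc'}\). Let \(F(c)\) be the value of \(F_c\) on the connected set \(\cX_{|c|}\).

If \(c,c'\) are compatible, evaluate at a point of \(\cX_{|c|\cup|c'|}\). The cycles \(c,c',d\) in \eqref{meq} then lie in one multicurve, and we get \(F(c')-F(c)=\lambda(c'-c)\).
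\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{unique}
Let \(k\) be a real function on oriented curves with \(k(\partial W)=0\) for all \(W\in\cB\). Then \(k\) is odd, and \(k(\gamma)\) depends only on \([\gamma]\). If \(g\geq2\), then \(k\) is given by a class in \(H^1(\Sigma;\R)\).
\end{lemma}

\begin{proof}
For small \(s<t\) of either sign, the annulus between \(\gamma_s\) and \(\gamma_t\) gives \(k(\ol{\gamma_s})+k(\gamma_t)=0\). Taking \(s<0<t\), we get \(k(\ol\gamma)=-k(\gamma_t)=k(\ol{\gamma_s})=-k(\gamma)\).

So \(k\) extends linearly to cycles, and it vanishes on null-homologous ones. By Lemma \ref{connect} with \(\sigma=\varnothing\), we have \(k(c)=h([c])\) for some \(h\colon H\to\R\). This \(h\) is \(\Q\)-linear on every isotropic subspace.

Let \(g\geq2\). That \(h\) is additive is elementary; compare \cite{EP}. Put \(\beta(x,y)=h(x+y)-h(x)-h(y)\). If \(x\cdot y\neq0\), choose \(x',y'\) orthogonal to \(x,y\) with \(x'\cdot y'=-x\cdot y\). Then \(x+x'\) is orthogonal to \(y+y'\). Expanding \(h(x+y+x'+y')\) in two ways gives \(\beta(x,y)=-\beta(x',y')\). The same holds for \(-x',-y'\), and \(\beta(-x',-y')=-\beta(x',y')\). Hence \(\beta(x,y)=0\).
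\end{proof}

\section{Topological measures and potentials}\label{potentials}

\subsection{From potentials to topological measures}

\begin{prop}\label{construct}
If \(f\) is a \(\rho\)-potential, then \(\tau_0(W)=\rho(W)+f(\partial W)\) extends to a unique topological measure.
\end{prop}

\begin{proof}
We apply Proposition \ref{reconstruct}. Clearly \(\tau_0(\Sigma)=1\), and \(\tau_0\) is additive on disjoint unions.

Next, \(\tau_0\geq0\). Cut \(W\neq\Sigma\) into disks, annuli and pairs of pants along a multicurve \(\sigma\subset\Int W\), and orient \(\sigma\). For each \(\gamma\subset\sigma\) remove the open annulus between \(\gamma\) and \(\gamma_t\). Applying (P1) to the remaining pieces and using the monotonicity of \(\rho\), we get
\[0\leq\rho(W)+f(\partial W)+\sum_{\gamma\subset\sigma}\big(f(\gamma)+f(\ol{\gamma_t})\big).\]
By (P2) the last sum tends to zero.

Let \(W^t\) be the complement of the open \(t\)-neighborhood of \(W\). Its boundary consists of the curves \(\ol{\gamma_t}\) with \(\gamma\subset\partial W\). By (P2) and the regularity of \(\rho\),
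\[\tau_0(W)+\tau_0(W^t)\to1\qquad(t\downarrow0).\]
In particular \(\tau_0\leq1\). So \(\tau_0(W)+\tau_0(W')\leq1\) for disjoint \(W,W'\), and the supremum condition follows. Finally, if \(W\subset W'\), then \(W\) is disjoint from \((W')^t\), so \(\tau_0(W)\leq1-\tau_0((W')^t)\to\tau_0(W')\).
\end{proof}

\subsection{From topological measures to potentials}

\begin{lemma}\label{odd}
Let \(\tau\) be a topological measure.
\begin{enumerate}
\item If \(\tau^*(W)-\rho(W)=f_0(\partial W)\) for all \(W\), with \(f_0\) odd, then \(f(\gamma)=f_0(\gamma)+\frac12\tau(\gamma)\) is a \(\rho\)-potential satisfying \eqref{formula}.
\item If \eqref{formula} holds, then \(\tau^*(W)-\rho(W)=f_0(\partial W)\), where \(f_0(\gamma)=\frac12(f(\gamma)-f(\ol\gamma))\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since \(\tau(W)=\tau^*(W)+\frac12\tau(\partial W)\), we get \eqref{formula}, and hence (P1). Let \(A_t\) be the closed annulus between \(\gamma\) and \(\gamma_t\). Its boundary is \(\ol\gamma\cup\gamma_t\), so
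\[\tau(\Int A_t)=\tau^*(A_t)-\tfrac12\tau(\gamma)-\tfrac12\tau(\gamma_t)=\rho(A_t)-f(\gamma)-f(\ol{\gamma_t}).\]
By outer regularity, \(\rho(A_t)\to0\) and \(\tau(\Int A_t)\leq\tau(A_t)-\tau(\gamma)\to0\). This proves (P2).

(ii) We have \(\tau(\Int W)=1-\tau(W^i)=\rho(W)-f(\partial W^i)\). Average this with \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for (ii)]
The first assertion is Proposition \ref{construct}. Adding a cohomology class to \(f\) affects neither (P1), (P2) nor \eqref{formula}, so the second follows from Lemma \ref{unique}. For (i), apply Theorem \ref{exact} to the charge \(\tau^*-\rho\) and use Lemma \ref{odd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Every pair defines a topological measure by Proposition \ref{construct}. If \(\tau\) comes from \((\nu,f)\), then \(\nu(N)=\tau^*(\widetilde N)\) by Lemma \ref{odd}(ii), so \(\nu\) is unique. By Lemma \ref{unique}, two choices of \(f\) differ by a cohomology class. This class takes equal values on \(\gamma\) and \(\ol\gamma\) for all simple closed geodesics, so it is zero.

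For existence put \(\nu(N)=\tau^*(\widetilde N)\). This function is additive by Subsection \ref{additive}. The charge \(\lambda=\tau^*-\tau_\nu\) vanishes on submanifolds with geodesic boundary, and hence on null-homologous cycles made of geodesics. Let \(F\) be a height of \(\lambda\). For a cycle \(c\), let \(\hat c\) be the cycle obtained by deleting the contractible curves and replacing the others by geodesics. Define an odd function by
\[f_0(\gamma)=F(\gamma)-F(\hat\gamma).\]

If \(z\) is a contractible curve, or a difference of two disjoint isotopic non-contractible curves, then \(f_0(z)=\lambda(z)\). By \eqref{heighteq}, the number \(F(c)-f_0(c)\) is therefore unchanged when we add to \(c\) a multiple of such a \(z\) compatible with \(c\). These moves take \(c\) to \(\hat c\): delete the contractible curves, merge isotopic ones, and then follow an isotopy in small steps. As \(f_0\) vanishes on geodesics, \(F(c)-f_0(c)=F(\hat c)\).

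For \(c=\partial W\) this reads \(\lambda(W)-f_0(\partial W)=\lambda(\hat c)=0\). Lemma \ref{odd}(i), with \(\rho=\tau_\nu\), now gives the required potential.
\end{proof}

\subsection{Invariant topological measures}

\begin{proof}[Proof of Theorem \ref{invariant}]
Let \(g\geq3\) and \(f\in\cP\). The function \(\nu_f\) is additive because \(f\) is odd. It is nonnegative, as one sees by cutting \(V\) into \(-\chi(V)\) pairs of pants. Since \(\nu_f(N)+\nu_f(N^i)=1\), we have \(\nu_f\in\cF\). The map \(f\mapsto\nu_f\) is clearly affine and continuous.

Given \(\nu\in\cF\), apply Theorem \ref{exact} to the charge \((2g-2)(\tau_\nu-\tau_{\nu_0})\), obtaining an odd function \(f\). This charge vanishes on disks and annuli. So \(f\) vanishes on contractible curves and agrees on disjoint isotopic curves, and it is therefore isotopy-invariant. Also \(f(\partial P)=(2g-2)\tau_\nu(P)-1\geq-1\) for the pairs of pants in the definition of \(\cP\). After subtracting a cohomology class, \(f\in\cP\) and \(\nu=\nu_f\).

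Now let \(k\) be an odd function on isotopy classes which vanishes on all \(\partial N\), \(N\in\cN\), and on the \(2g\) basis curves. Extend it by zero to contractible curves. Then \(k(\partial W)=k(\partial\Phi(W))=0\) for all \(W\), so \(k=0\) by Lemma \ref{unique}. This proves injectivity. By duality it also shows that, in the real vector space on oriented isotopy classes with \(\ol\gamma=-\gamma\), every \(\gamma\) is a finite combination of boundaries \(\partial N\) and basis curves. Hence \(f(\gamma)\) is an affine function of finitely many values of \(\nu_f\), and the inverse map is continuous.

If \(g=2\), every class other than \(\varnothing\) and \([\Sigma]\) has \(\chi=-1\). Two such classes can be disjoint only if their sum is \([\Sigma]\). So additivity reduces to the equations \(\nu(N)+\nu(N^i)=1\). We have \(N\neq N^i\), since their boundaries have opposite orientations. Thus \(\nu\) may be chosen freely in \([0,1]\) on one member of each of countably many pairs.
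\end{proof}

\begin{proof}[Proof of Corollary \ref{ham}]
An invariant potential gives an invariant topological measure. Conversely, let \(\tau\) be invariant, with potential \(f\). For \(\psi\in\mathrm{Ham}(\Sigma,\omega)\), Lemma \ref{unique} shows that \(k_\psi=f\circ\psi-f\) depends only on homology classes. Therefore \(k_{\psi\psi'}=k_\psi\circ\psi'+k_{\psi'}=k_\psi+k_{\psi'}\). The group \(\mathrm{Ham}(\Sigma,\omega)\) is perfect by Banyaga's theorem \cite{Ba}, so \(k_\psi=0\).
\end{proof}

\subsection{Genus two}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Call a multicurve \(\sigma\) \emph{full} if its curves span a plane in \(H\). Let \(K(\sigma)\) be the normal subgroup of \(\pi_1(\Sigma)\) generated by its curves. If \(\sigma\subset\sigma'\) are both full, then \(K(\sigma)=K(\sigma')\). Indeed, two curves of \(\sigma\) cut \(\Sigma\) into a four-holed sphere, and every curve in it is a product of conjugates of boundary curves.

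Write \(\Sigma\) as the double of a one-holed torus \(T\) along \(\delta=\partial T\), with folding map \(r\colon\Sigma\to T\). Take two disjoint arcs which cut \(T\) into a disk, and let \(a,b\) be their doubles. Then \(a\cup b\) is full, and \(K:=K(a\cup b)\) lies in \(\ker r_*\). Let \(\psi\) be the Dehn twist about \(\delta\); it acts trivially on \(H\). We claim that
\begin{equation}\label{twist}
K(\psi(a\cup b))\neq K.
\end{equation}
Close up the first arc along \(\delta\) to a loop \(s\) in \(T\). Then \(a=s(s')^{-1}\), where \(s'\) is the mirror image of \(s\), and \(r_*(\psi(a))=s\delta^{\pm1}s^{-1}\delta^{\mp1}\). In the free group \(\pi_1(T)\), the element \(s\) is homologically nontrivial, while \(\delta\) is a nontrivial commutator. So they are not powers of one element, and they do not commute. This proves \eqref{twist}.

Call \(\sigma\) \emph{special} if it is full and \(K(\sigma)=K\). Define \(q\colon H\to\Q\) by \(q(t[a])=t\), and \(q=0\) off the line \(\Q[a]\). For a cycle \(c=\sum t_j\gamma_j\) with special support put
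\begin{equation}\label{G}
G(c)=\sum t_jq([\gamma_j])-q([c]),
\end{equation}
and put \(G(c)=0\) for all other cycles. The right side of \eqref{G} is zero if \(|c|\) is not full, since \(q\) is linear on lines. Hence, for any multicurve \(\sigma\), either \eqref{G} holds for all cycles supported in \(\sigma\), or \(G\) vanishes on all of them. It follows that \(\lambda(W)=G(\partial W)\) is a charge, that \(G\) satisfies \eqref{heighteq}, and that \(\lambda(W)\) depends only on \(\Phi(W)\).

A normal submanifold other than \(\varnothing,\Sigma\) is either a one-holed torus or a pair of pants whose boundary classes are primitive and pairwise non-proportional. Thus \(|\lambda|\leq1\), and \(\nu=\nu_0+\lambda/2\) belongs to \(\cF\). On \(\cB\) we have \(\tau_\nu-\tau_{\nu_0}=\lambda/2\).

Suppose that both \(\tau_\nu\) and \(\tau_{\nu_0}\) are of the form \eqref{formula}. By Lemma \ref{odd}(ii), \(\lambda(W)=f(\partial W)\) with \(f\) odd. Then \(f(c)-G(c)\) takes the same value on compatible homologous cycles, so by Lemma \ref{connect} it depends only on \([c]\). Since \(G\) vanishes on single curves, \(f(\gamma)\) depends only on \([\gamma]\). Therefore \(\lambda(\psi(W))=\lambda(W)\) for all \(W\). But for a normal pair of pants \(P\) with \(a\cup b\subset\partial P\) we have \(\lambda(P)=\pm1\), whereas \(\lambda(\psi(P))=0\) by \eqref{twist}. This is a contradiction.
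\end{proof}

\subsection{Examples}

The first example violates the pentagon inequality known from quantum logic \cite{W,KCBS}.

\begin{proof}[Proof of Theorem \ref{pentagon}]
Present \(\Sigma\) as a double cover of \(S^2\), branched at \(2g+2\) points of the equator. Split these points into five consecutive groups \(Z_1,\dots,Z_5\) of sizes \(2g-4,2,1,2,1\), with indices taken modulo \(5\). Choose round disks \(D_j\), centered on the equator, such that the branch points in \(D_j\) are those of \(Z_j\cup Z_{j+1}\), and such that \(D_j\cap D_{j+2}=\varnothing\). Let \(W_j\) be the preimage of \(D_j\).

Each disk and each complement contains at least three branch points, so \(W_j\) is normal. The boundary of \(W_1\) has two components, and the other four boundaries are connected. Also
\[\sum_j-\chi(W_j)=\sum_j\big(|Z_j|+|Z_{j+1}|-2\big)=4g-6.\]

The circles \(\partial D_j\) and \(\partial D_{j+1}\) cut \(S^2\) into four bigons, each containing a branch point. So \(\partial W_j\) and \(\partial W_{j+1}\) form no bigon. Each component of one meets each component of the other, and by the bigon criterion \cite{FM} no such pair can be made disjoint by isotopy. As \(\partial W_j\) crosses \(\partial W_{j-1}\) while \(\partial W_{j+2}\) misses it, the six boundary curves are pairwise non-isotopic.

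Define an odd function \(f\) on isotopy classes. It equals \(\frac14\) on each component of \(\partial W_1\), equals \(\frac12\) on \(\partial W_j\) for \(j\neq1\), and vanishes on all classes other than these and their reverses. Any three indices modulo \(5\) include two neighbors. So the boundary of a pair of pants \(P\) involves at most two indices \(j\). A curve which occurs twice in \(\partial P\) occurs with opposite orientations, so each index contributes at least \(-\frac12\). Thus \(f(\partial P)\geq-1\). After subtracting a cohomology class, \(f\in\cP\), and \(\nu=\nu_f\) satisfies
\[\sum_j\tau_\nu(\Int W_j)=\sum_j\nu([W_j])=\frac{4g-6+5/2}{2g-2}>2.\]

On the other hand, among any three of the \(W_j\) two are disjoint. So every simple topological measure satisfies \(\sum_j\tau(\Int W_j)\leq2\). This condition is closed and convex, so \(\tau_\nu\) is not representable. By the Krein--Milman theorem, \(\cF\) has a non-simple extreme point.

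The additive functions of \cite[Section 4.3]{Z} have the form
\[N\mapsto\mu(\Int\widetilde N)+\sum_{\gamma\subset\partial\widetilde N}w_\gamma\,\mu(\gamma),\]
where \(\mu\) is a probability measure and the weights \(w_\gamma\in[0,1]\) of oriented geodesics satisfy \(w_\gamma+w_{\ol\gamma}=1\). This expression is linear in \(\mu\) and affine in each weight. It is simple when \(\mu\) is a Dirac measure and the weights are \(0\) or \(1\). Hence all these functions satisfy the inequality which \(\nu\) violates.
\end{proof}

Fix a hyperbolic metric, and let \(C\) be the set of points lying on no simple closed geodesic. A point \(p\in C\) defines a simple additive function \(\nu_p\), equal to \(1\) on \(N\) exactly when \(p\in\widetilde N\). It is constant as \(p\) ranges over a component of \(C\). Zapolsky asked whether \(C\) has uncountably many components, and how many simple topological measures his construction yields.

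\begin{prop}\label{continuum}
For \(g\geq2\) there are continuum many distinct functions \(\nu_p\). In particular \(C\) has continuum many components.
\end{prop}

\begin{proof}
Let \(J\) be a short open geodesic arc which crosses a separating simple closed geodesic and is not contained in a closed geodesic. Let \(E\) be the set of points of \(J\) lying on separating simple closed geodesics.

Each \(p\in E\) is a limit of points of \(E\) from both sides. Indeed, let \(\gamma\ni p\) be a separating geodesic, and apply the \(n\)-th power of the twist about \(\gamma\) to a separating curve crossing it essentially. The resulting geodesic crosses \(\gamma\) at an angle which tends to zero as \(n\to\infty\). So it follows \(\gamma\) closely for several turns before and after the crossing, on opposite sides, and it meets \(J\) near \(p\) on both sides.

Enumerate the simple closed geodesics; each meets \(J\) in a finite set. Suppose that the interior of a closed interval \(I\subset J\) meets \(E\). By the above, for any \(n\) it contains two closed intervals whose interiors meet \(E\), which miss the \(n\)-th geodesic, and which lie in different components of the complement of a separating geodesic. Iterating, we get a binary tree of intervals. Each branch gives a point \(p\in C\), and different branches give different \(\nu_p\). Since \(\cN\) is countable, there are no more than continuum many.
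\end{proof}

\section{Proof of exactness of charges}\label{existence}

Let \(\lambda\) be a charge with height \(F\). We wish to correct \(F\) by a function of the homology class, so that it becomes additive on compatible cycles. There are two steps. We first show that the failure of additivity depends only on homology classes, and we then remove it by linear algebra. Both steps use \(g\geq3\).

\subsection{Reduction to homology}

For compatible cycles \(a,b\) put
\[e(a,b)=F(a+b)-F(a)-F(b).\]
If \(a,b,b'\) lie in one multicurve and \([b]=[b']\), then by \eqref{heighteq}
\begin{equation}\label{move}
e(a,b')-e(a,b)=\lambda(b'-b)-\lambda(b'-b)=0.
\end{equation}

\begin{prop}\label{defect}
If \(g\geq3\), then \(e(a,b)\) depends only on \([a]\) and \([b]\).
\end{prop}

\begin{proof}
By \eqref{move} and Lemma \ref{connect} with \(\sigma=|a|\), the number \(e(a,b)\) depends only on \(a\) and \(y=[b]\). Denote it by \(e(a,y)\); it is defined whenever all the curves of \(a\) are orthogonal to \(y\). Fix \(y\), and consider only such cycles \(a\).

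If two of them, \(a\) and \(a'\), are compatible and homologous, then \(e(a,y)=e(a',y)\). Indeed, Lemma \ref{connect} gives a cycle of class \(y\) compatible with both, and we apply \eqref{move} with the arguments exchanged. Call the passage from \(a\) to \(a'\) a \emph{move}. We must show that any two such cycles of the same class \(x\) are joined by moves. For \(x=0\), each is one move from the zero cycle. Let \(x\neq0\).

We first reduce \(a\) to a multiple of one curve. By one move we may assume that the curves of \(a\) have independent classes. Write \(a=t\sum_{j=1}^rm_j\gamma_j\) with \(t>0\) and positive integers \(m_j\). Suppose that \(r\geq2\) and \(m_1\geq m_2\). The complement of \(|a|\) is connected, so an arc in it joins the left side of \(\gamma_1\) to the left side of \(\gamma_2\). The band sum \(\gamma'\) along this arc is disjoint from \(|a|\) and has class \([\gamma_1]+[\gamma_2]\), which is orthogonal to \(y\). Replacing \(m_1\gamma_1+m_2\gamma_2\) by \((m_1-m_2)\gamma_1+m_2\gamma'\) is a move. It preserves independence and decreases \(\sum m_j\), so eventually \(r=1\).

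Now let \(t\gamma\) and \(t'\gamma'\) both have class \(x\), with \(t,t'>0\). Since \([\gamma]\) and \([\gamma']\) are primitive, \(t=t'\) and \([\gamma]=[\gamma']\). Theorem \ref{putman} joins \(\gamma\) to \(\gamma'\) by curves of this class, with neighbors disjoint. All of them are orthogonal to \(y\), so we obtain the required moves.
\end{proof}

\subsection{Gluing functions on Lagrangian subspaces}

\begin{prop}\label{glue}
Let \(H\) be a symplectic vector space over \(\Q\) of dimension \(2g\geq6\). Suppose that a function \(h_L\colon L\to\R\) is given for each Lagrangian subspace \(L\), and that \(h_L-h_{L'}\) is always additive on \(L\cap L'\). Then there is \(h\colon H\to\R\) such that \(h-h_L\) is additive on \(L\) for every \(L\).
\end{prop}

\begin{proof}
Call a function on an isotropic subspace \emph{admissible} if it differs by an additive function from \(h_L\), for one, and hence every, Lagrangian \(L\) containing that subspace. We seek a function which is admissible on all Lagrangians. Additive functions are \(\Q\)-linear, so they extend from subspaces.

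\smallskip\noindent\emph{Step 1: normalization.}
Write \(H=X\oplus Y\) with \(X,Y\) Lagrangian. For a quadratic form \(Q\) on \(Y\), with symmetric bilinear form \(B\), define \(p_Q\colon Y\to X\) by \(p_Q(y)\cdot y'=B(y,y')\), and put \(v_Q(y)=p_Q(y)+y\). For a subspace \(U\subset Y\) let
\[L(U,Q)=v_Q(U)+(X\cap U^\perp).\]
This is a Lagrangian which meets \(X\) in \(X\cap U^\perp\) and depends only on \(U\) and \(Q|_U\). Every Lagrangian is of this form. Those with \(\dim U=1\) are the spaces \(L_v=\Q v+(X\cap v^\perp)\) for \(v\notin X\), and the sets \(L_v-X\) partition \(H-X\).

On each \(L_v\) choose an admissible function which agrees with \(h_X\) on \(L_v\cap X\). Together with \(h_X\), these define a function on \(H\). Subtracting it from every \(h_L\), we may assume that the zero function is admissible on \(X\) and on all the \(L_v\).

Now each Lagrangian \(L\) carries an admissible function \(\kappa_L\) which vanishes on \(L\cap X\). For \(v\in L-X\) it is additive on \(L\cap L_v\), which contains \(v\) and \(L\cap X\). Hence
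\begin{equation}\label{kappa}
\kappa_L(v+p)=\kappa_L(v)\qquad(v\in L,\ p\in L\cap X).
\end{equation}

Let \(\cA_Q\) be the set of functions \(\kappa\circ v_Q\) on \(Y\), where \(\kappa\) is admissible on \(L(Y,Q)\). Its members vanish at \(0\) and differ from one another by arbitrary additive functions. We claim:
\begin{equation}\label{star}
\text{if }Q|_U=Q'|_U,\ k\in\cA_Q,\ k'\in\cA_{Q'},\text{ then }k-k'\text{ is additive on }U.
\end{equation}
Indeed, let \(L=L(U,Q)=L(U,Q')\). On \(U\), both \(k-\kappa_L\circ v_Q\) and \(k'-\kappa_L\circ v_{Q'}\) are additive, and \(\kappa_L\circ v_Q=\kappa_L\circ v_{Q'}\) by \eqref{kappa}.

\smallskip\noindent\emph{Step 2: transport.}
Let \(\cT=\{(Q,k)\,|\,k\in\cA_Q\}\). Let \(\alpha,\beta\in Y^*\) be independent, and let \((Q,k)\in\cT\). There is a unique \(k'\in\cA_{Q+\alpha\beta}\) which agrees with \(k\) on \(\ker\alpha\cup\ker\beta\). This follows from \eqref{star}, since additive functions on two distinct hyperplanes which agree on the intersection have a unique common additive extension. Put
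\[T(\alpha,\beta)(Q,k)=(Q+\alpha\beta,k').\]
This is a permutation of \(\cT\) which depends only on the product \(\alpha\beta\).

If \(\alpha,\beta,\beta'\) are independent, then
\begin{equation}\label{add}
T(\alpha,\beta+\beta')=T(\alpha,\beta)\,T(\alpha,\beta').
\end{equation}
Indeed, both sides add the same form to \(Q\). Both preserve the values of \(k\) on \(\ker\alpha\) and on \(\ker\beta\cap\ker\beta'\), and these two subspaces span \(Y\).

We extend \(T\) to all pairs. Put \(T(0,\xi)=\mathrm{id}\). For \(\alpha\neq0\) and any \(\xi\), put
\[T(\alpha,\xi)=T(\alpha,\xi+\eta)\,T(\alpha,\eta)^{-1},\qquad\eta\notin\operatorname{span}(\alpha,\xi).\]
If \(\xi\notin\Q\alpha\), this agrees with the old definition by \eqref{add}. Suppose that \(\xi\in\Q\alpha\) and that \(\alpha,\eta,\eta'\) are independent. By \eqref{add}, \(T(\alpha,\eta)\) and \(T(\alpha,\eta')\) commute, and
\[T(\alpha,\xi+\eta)\,T(\alpha,\eta')=T(\alpha,\xi+\eta+\eta')=T(\alpha,\xi+\eta')\,T(\alpha,\eta).\]
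So \(\eta\) and \(\eta'\) give the same result. Since \(g\geq3\), any two choices of \(\eta\) can be compared with a third, and \(T(\alpha,\xi)\) is well defined. It adds \(\alpha\xi\) to \(Q\) and preserves the values of \(k\) on \(\ker\alpha\).

For \(\eta\) outside finitely many proper affine subspaces,
\[T(\alpha,\xi)\,T(\alpha,\xi')\,T(\alpha,\eta)=T(\alpha,\xi+\xi'+\eta)=T(\alpha,\xi+\xi')\,T(\alpha,\eta).\]
Thus \(T\) is a homomorphism in the second variable. It is also symmetric. This is clear for independent pairs and when one argument is zero, and for \(t\neq0\) we have
\[T(t\alpha,\alpha)=T(t\alpha,\alpha+\eta)\,T(t\alpha,\eta)^{-1}=T(\alpha,t\alpha+t\eta)\,T(\alpha,t\eta)^{-1}=T(\alpha,t\alpha).\]
So \(T\) is a homomorphism in each variable.

Expanding \(T(\alpha+\alpha',\beta+\beta')\) in the two possible orders, as in the Eckmann--Hilton argument, shows that \(T(\alpha',\beta)\) and \(T(\alpha,\beta')\) commute. Hence all values of \(T\) commute. Since \(Y^*\otimes_\Z Y^*=Y^*\otimes_\Q Y^*\), the map \(T\) defines an action on \(\cT\) of the additive group \(\operatorname{Sym}^2Y^*\) of quadratic forms. This action covers the action by translations on \(Q\).

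\smallskip\noindent\emph{Step 3: the function \(h\).}
One orbit of this action selects an element \(k_Q\in\cA_Q\) for each \(Q\). If \(y\neq0\) and \(Q(y)=Q'(y)\), then \(Q'-Q\) is a sum of products \(\alpha\xi\) with \(\alpha(y)=0\). Hence \(k_Q(y)=k_{Q'}(y)\). We may therefore define \(h=0\) on \(X\), and
\[h(p+y)=k_Q(y)\qquad(p\in X,\ 0\neq y\in Y),\]
where \(Q\) is any form with \(Q(y)=p\cdot y\).

Let \(L=L(U,Q)\), and let \(v=v_Q(y)+p\) with \(y\in U\) and \(p\in L\cap X\). Then \(h(v)=k_Q(y)\), and \(\kappa_L(v)=\kappa_L(v_Q(y))\) by \eqref{kappa}. Since \(k_Q-\kappa_L\circ v_Q\) is additive on \(U\), the function \(h-\kappa_L\) is additive on \(L\). So \(h\) is admissible on \(L\).
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Suppose first that \(g\leq1\). Compatible cycles then have proportional classes, say \([b]=t[a]\). By \eqref{move} and homogeneity, \(e(a,b)=e(a,ta)=0\). In this case put \(h=0\).

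Suppose that \(g\geq3\). For each Lagrangian \(L\subset H\) choose a multicurve spanning it, and a linear map \(c_L\) from \(L\) to the cycles on this multicurve with \([c_L(x)]=x\). Put \(h_L=F\circ c_L\). Then
\[h_L(x+y)-h_L(x)-h_L(y)=e(c_L(x),c_L(y)).\]
By Proposition \ref{defect} the right side depends only on \(x\) and \(y\). So \(h_L-h_{L'}\) is additive on \(L\cap L'\). Let \(h\) be given by Proposition \ref{glue}. The classes of compatible cycles \(a,b\) lie in a common Lagrangian, and therefore
\[h([a]+[b])-h([a])-h([b])=e(a,b).\]

In both cases \(h(0)=0\), and \(F'(c)=F(c)-h([c])\) is additive on compatible cycles. Its restriction \(f\) to oriented curves is thus odd, and for every submanifold \(W\)
\[f(\partial W)=F'(\partial W)=F(\partial W)=\lambda(W).\qedhere\]
\end{proof}

\end{document}
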